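\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{nosep,label=(\roman*),font=\normalfont}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{passage}[theorem]{}
\theoremstyle{remark}
\newtheorem{mainremark}[main]{Remark}
\newtheorem{question}[main]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cca}{\mathcal{C}}
\newcommand{\Zca}{\mathcal{Z}}
\newcommand{\Bog}{\mathrm{B}_0}
\newcommand{\Mult}{\mathrm{M}}
\newcommand{\Ho}{\mathrm{H}}
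\newcommand{\Hloc}{\mathrm{H}^1_{\mathrm{loc}}}
\newcommand{\Sq}{\mathrm{Sq}^1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\title{Invariant fields of isocategorical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much the monoidal category of representations of a finite group $G$ knows about the invariant field $\CC(V)^G$ of a faithful representation.
We show that it does not determine this field up to stable isomorphism: there are arbitrarily large families of $2$-groups with equivalent monoidal categories and pairwise non-isomorphic Bogomolov multipliers.
The order of the multiplier, on the other hand, is determined.
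We also give two groups with equivalent Drinfeld centers for which Noether's problem has opposite answers.
\end{abstract}

\maketitle

\section*{Introduction}

This article compares two objects attached to a finite group $G$, its field of invariants and its category of representations.\footnote{Representations are complex and finite-dimensional, and equivalences of categories are $\CC$-linear. Cohomology groups are written additively.}
Let $V$ be a faithful representation.
By the no-name lemma, the field $\CC(V)^G$ does not depend on $V$ up to stable isomorphism, that is, up to adjoining indeterminates; see \cite{CS07}.
We write $\CC(G)$ for it when $V$ is the regular representation.
Noether's problem asks whether $\CC(G)$ is rational over $\CC$.
Saltman \cite{Sal84} found the first counterexamples by means of the unramified Brauer group, which is an invariant of stable isomorphism and vanishes for rational fields.
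Bogomolov \cite{Bog88} identified the unramified Brauer group of $\CC(G)$ with
\[
  \Bog(G)\coloneqq\ker\Bigl(\Ho^2(G,\CC^\times)\to\prod_{B\subset G\text{ abelian}}\Ho^2(B,\CC^\times)\Bigr),
\]
now called the \emph{Bogomolov multiplier}.

One would like to know which data of $G$ determine the stable class of $\CC(G)$.
Hoshi, Kang and Kunyavskii \cite{HKK13} asked whether the isoclinism class is enough.
It is: this was shown for $\Bog(G)$ by Moravec \cite{Mor14}, and for the field by Bogomolov and B\"ohning \cite{BB13}.
Representation theory offers another candidate.
The symmetric monoidal category $\Rep(G)$ determines $G$, and if we forget only the symmetry, then it still determines the character table and a good deal more.
Two groups are \emph{isocategorical} if their representation categories are monoidally equivalent.
Non-isomorphic examples were found by Davydov, by Etingof and Gelaki, and by Izumi and Kosaki \cite{Dav01,EG01,IK02}.
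Such groups are always close to each other, by the following part of the classification in \cite{EG01}.

\begin{theorem*}[Etingof--Gelaki]
Two isocategorical groups are extensions of one and the same group by one and the same abelian $2$-group.
\end{theorem*}

Do isocategorical groups have stably isomorphic invariant fields, or at least isomorphic Bogomolov multipliers?
To our knowledge neither question has been answered.
The closest work is by Davydov \cite{Dav14}, who realizes $\Bog(G)$ inside the group of those braided autoequivalences of the Drinfeld center $\Zca(\Rep(G))$ which fix every object up to isomorphism.
Our main result answers both questions in the negative.

\begin{main}[Theorem~\ref{thm:final}]\label{main:one}
For every $n\geq1$ there are pairwise isocategorical finite $2$-groups $G_0,\dots,G_n$ whose Bogomolov multipliers are pairwise non-isomorphic.
In particular, no two of the fields $\CC(G_i)$ are stably isomorphic.
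\end{main}

Such examples cannot be found by counting unramified Brauer classes, as the next result shows.
Its first part is a short consequence of Davydov's computation of full centers \cite{Dav10,Dav14}, and we include a direct proof.

\begin{main}[Theorem~\ref{thm:order}]\label{main:two}
Let $G$ and $H$ be isocategorical finite groups.
\begin{enumerate}
\item The groups $\Bog(G)$ and $\Bog(H)$ have the same order.
\item Their $p$-primary parts are isomorphic for every odd prime $p$.
\end{enumerate}
\end{main}

So what has to change is the addition of Brauer classes.
Let us explain how this happens.
Suppose that a group $K$ acts on a symplectic vector space $A$ over $\FF_2$.
The Heisenberg representation of $A$ is invariant under $K$, but it need not be projectively equivariant.
The failure is an extension $H$ of $K$ by $A$, which is isocategorical to $G=A\rtimes K$.
A class $c\in\Ho^1(K,A)$ which vanishes on all bicyclic subgroups gives an element of $\Bog(G)$ killed by $2$.
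It also gives an element of $\Bog(H)$, but twice this element is the image of the self cup product $c\cup c$; see \S\ref{sec:clifford}.
The two multipliers are non-isomorphic as soon as $\Sq(c\cup c)\neq0$.

The main difficulty is to find such a class, since $c$ must be locally trivial while a class of degree three built from it must survive.
We take the class of degree three from a non-orientable hyperbolic $3$-manifold.
A theorem of Wilton and Zalesskii \cite{WZ17} controls the two-generator subgroups of the finite quotients of its fundamental group (\S\ref{sec:manifold}).
In \S\ref{sec:twograph} this control is used to construct an invariant two-graph, and from it the module $A$ and the class $c$.

Finally, in \S\ref{sec:center} we consider the weaker relation of having equivalent Drinfeld centers.
Here Theorem~\ref{main:two} fails, and even rationality is lost.

\begin{main}[Theorem~\ref{thm:center}]\label{main:three}
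There are groups $G$ and $H$ of order $2^{19}$ such that $\Zca(\Rep(G))$ and $\Zca(\Rep(H))$ are braided equivalent, $\CC(G)$ is rational, and $\Bog(H)\neq0$.
In particular, $\CC(H)$ is not stably rational.
\end{main}

\begin{mainremark}
The groups of Theorem~\ref{main:one} come from a compactness argument, and we give no bound for their order.
None of their invariant fields is stably rational.
Thus we do not settle the question below.
By Theorem~\ref{main:two}, an example could not be detected by the unramified Brauer group.
\end{mainremark}

\begin{question}
Are there isocategorical groups $G$ and $H$ such that $\CC(G)$ is stably rational and $\CC(H)$ is not?
\end{question}

\section{Bogomolov multipliers of split extensions}\label{sec:split}

We begin by fixing notation and collecting the standard facts from group cohomology that are used later.
All groups in this section are finite.

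\begin{passage}\label{par:basics}
Write $\Mult(G)\coloneqq\Ho^2(G,\CC^\times)$.
A group is \emph{bicyclic} if it is generated by two commuting elements.
On an abelian group, a cocycle with values in $\CC^\times$ is a coboundary if and only if it is symmetric.
Hence the class of a cocycle $\beta$ lies in $\Bog(G)$ if and only if $\beta(g,h)=\beta(h,g)$ for all commuting $g,h$, and it is enough to test bicyclic subgroups.

Pullback along any homomorphism preserves $\Bog$.
We also have
\begin{equation}\label{eq:product}
  \Bog(G\times G')\simeq\Bog(G)\oplus\Bog(G'),
\end{equation}
because the mixed term of the K\"unneth decomposition of $\Mult(G\times G')$ is detected on the commuting pairs $(g,1),(1,g')$.
\end{passage}

\begin{definition}
For a finite $K$-module $A$ put $A^\vee\coloneqq\Hom(A,\CC^\times)$.
Denote by $\Hloc(K,A)\subset\Ho^1(K,A)$ the subgroup of classes which vanish on every bicyclic subgroup of $K$.
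\end{definition}

Locally trivial classes are a well-known source of unramified Brauer classes; compare \cite{Bog88,Sal90}.
We need the following form of this fact.

\begin{proposition}\label{prop:split}
Let $G=A\rtimes K$ with $A$ abelian.
Then $\Bog(G)\simeq\Bog(K)\oplus S$ for a group $S$ with
\[
  \Hloc(K,A^\vee)\subset S\subset\Ho^1(K,A^\vee).
\]
\end{proposition}

\begin{proof}
Let $N\subset\Mult(G)$ consist of the classes which vanish on both $A$ and $K$.
As $G\to K$ has a section, all differentials into the bottom row of the Hochschild--Serre spectral sequence are zero.
So the kernel of $\Mult(G)\to\Mult(A)$ is $\Mult(K)\oplus N$, and we get an isomorphism $N\simeq\Ho^1(K,A^\vee)$.
It is compatible with replacing $K$ by a subgroup.

Classes in $\Bog(G)$ vanish on $A$, and both inflation from $K$ and restriction to $K$ preserve $\Bog$.
Hence $\Bog(G)=\Bog(K)\oplus S$ with $S\coloneqq\Bog(G)\cap N$.
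The element of $N$ attached to a class in $\Hloc(K,A^\vee)$ vanishes on $A\rtimes B$ for every bicyclic $B\subset K$.
Every bicyclic subgroup of $G$ lies in such a subgroup, so this element belongs to $S$.
\end{proof}

\begin{passage}
For $\gamma\in\Ho^2(K,\FF_2)$ we write $\overline\gamma\in\Mult(K)$ for its image under $\FF_2\simeq\{\pm1\}\subset\CC^\times$.
The operation $\Sq\colon\Ho^2(K,\FF_2)\to\Ho^3(K,\FF_2)$ is the reduction modulo $2$ of the integral Bockstein homomorphism.
\end{passage}

\begin{lemma}\label{lem:bockstein}
If $\Sq\gamma\neq0$, then $\overline\gamma\notin2\Mult(K)$.
\end{lemma}

\begin{proof}
The exponential sequence gives an isomorphism $\Mult(K)\simeq\Ho^3(K,\ZZ)$ which takes $\overline\gamma$ to the integral Bockstein of $\gamma$.
If this class is divisible by $2$, then its reduction $\Sq\gamma$ is zero.
\end{proof}

\section{Unramified algebras in a monoidal category}\label{sec:order}

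The aim of this section is to describe the set underlying $\Bog(G)$ without using the symmetry of $\Rep(G)$.
We refer to \cite{EGNO15} for fusion categories, their algebras and their centers.
The object $Z(R)$ below is the full center of $R$, computed in \cite{Dav10}.

\begin{definition}
Let $\Cca$ be a fusion category and let $R$ be a separable algebra in $\Cca$ with multiplication $m$.
Let $V$ be an object of the Drinfeld center $\Zca(\Cca)$, with half-braiding $\sigma_R\colon V\otimes R\to R\otimes V$.
Denote by $n_R(V)$ the dimension of the space of morphisms $f\colon V\to R$ in $\Cca$ such that
\begin{equation}\label{eq:central}
  m\circ(f\otimes\id)=m\circ(\id\otimes f)\circ\sigma_R.
\end{equation}
We call $R$ \emph{unramified} if $n_R(V)=n_{\mathbf1}(V)$ for all $V$, where $\mathbf1$ is the unit algebra.
\end{definition}

\begin{proposition}\label{prop:intrinsic}
The Morita equivalence classes of unramified algebras in $\Rep(G)$ are in bijection with $\Bog(G)$.
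\end{proposition}

\begin{proof}
A separable algebra in $\Rep(G)$ is a semisimple $\CC$-algebra $R$ with an action of $G$.
An object of $\Zca(\Rep(G))$ is a representation with a grading $V=\bigoplus_{g\in G}V_g$ such that $hV_g=V_{hgh^{-1}}$.
Its half-braiding is $v\otimes r\mapsto g(r)\otimes v$ for $v\in V_g$.
So \eqref{eq:central} says that $f$ maps $V_g$ into
\[
  R_g\coloneqq\{u\in R\mid ur=g(r)u\text{ for all }r\in R\}.
\]
In other words, $n_R(V)$ is the dimension of the space of morphisms in the center from $V$ to the external direct sum $Z(R)\coloneqq\bigoplus_gR_g$.
The center is semisimple, so $R$ is unramified if and only if $Z(R)\simeq Z(\mathbf1)$.
This means that every $R_g$ is the trivial one-dimensional representation of the centralizer of $g$.

The space $R_1$ is the center of $R$.
It is one-dimensional exactly when $R=\End(W)$ for a non-zero vector space $W$.
Then $g$ acts as conjugation by some $U_g\in\GL(W)$, and $U_gU_h=\beta(g,h)U_{gh}$ for a cocycle $\beta$.
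We have $R_g=\CC U_g$, and an element $h$ commuting with $g$ acts on this line by $\beta(h,g)/\beta(g,h)$.
By \ref{par:basics}, the algebra $\End(W)$ is unramified if and only if $[\beta]\in\Bog(G)$.

Every class in $\Mult(G)$ comes from a projective representation.
Up to isomorphism, the only invertible bimodule between the underlying algebras $\End(W)$ and $\End(W')$ is $\Hom(W',W)$.
A compatible action of $g$ on it must be a scalar multiple of $x\mapsto U_g\,x\,(U'_g)^{-1}$.
The scalars can be chosen to give a linear action of $G$ if and only if $[\beta]=[\beta']$.
\end{proof}

\begin{theorem}[Main Theorem~\ref{main:two}]\label{thm:order}
If $G$ and $H$ are isocategorical, then $\Bog(G)$ and $\Bog(H)$ have the same order, and their $p$-primary parts are isomorphic for odd $p$.
\end{theorem}

\begin{proof}
A monoidal equivalence preserves separable algebras, Morita equivalence and the numbers $n_R(V)$.
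So the first claim follows from Proposition~\ref{prop:intrinsic}.

By the theorem of Etingof and Gelaki, $G$ and $H$ are extensions of a common group $K$ by a $2$-group.
For odd $p$, inflation identifies the $p$-primary parts of $\Mult(K)$ and $\Mult(G)$.
A $p$-primary class lies in $\Bog$ if and only if it vanishes on all abelian $p$-subgroups.
Every abelian $p$-subgroup of $K$ is the isomorphic image of a Sylow $p$-subgroup of its preimage in $G$.
Hence $\Bog(G)$ and $\Bog(K)$ have the same $p$-primary part, and likewise for $H$.
\end{proof}

\section{Twisting by the Clifford group}\label{sec:clifford}

We now turn to the pairs of groups used for Theorem~\ref{main:one}.
They are a special case of the construction in \cite{Dav01,EG01,IK02}.
After writing down the equivalence, we compute its effect on the addition in $\Bog$.

\begin{situation}\label{sit:symplectic}
Let $A$ be a finite-dimensional $\FF_2$-vector space with a non-degenerate alternating form $\omega$.
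Let $K$ be a finite group which acts linearly on $A$ and preserves $\omega$.
\end{situation}

\begin{passage}[The Clifford group]
Tensor products of Pauli matrices provide a complex vector space $W$ and a basis $(P_a)_{a\in A}$ of $\End(W)$ with $P_0=1$ and
\[
  P_a^2=1,\qquad P_aP_b\in\CC^\times P_{a+b},\qquad P_aP_b=(-1)^{\omega(a,b)}P_bP_a.
\]
Put $\ell_a\coloneqq\CC P_a$.
The projective Clifford group $\Cl(A)\subset\PGL(W)$ consists of the algebra automorphisms of $\End(W)$ which permute these lines.
It sits in an exact sequence
\[
  1\to A\to\Cl(A)\to\Sp(A)\to1,
\]
where $b\in A$ acts as conjugation by $P_b$, hence on $\ell_a$ by $(-1)^{\omega(b,a)}$.
Indeed, an automorphism fixing every line is given by a character of $A$.
For surjectivity, let $(e_i)$ be a basis of $A$.
The algebra $\End(W)$ is presented by the generators $P_{e_i}$ with their square and commutation relations, and for $s\in\Sp(A)$ the elements $P_{s(e_i)}$ satisfy the same relations.
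We define
\begin{equation}\label{eq:pair}
  G\coloneqq A\rtimes K\qquad\text{and}\qquad H\coloneqq\Cl(A)\times_{\Sp(A)}K.
\end{equation}
Both are extensions of $K$ by $A$.
The image of $h\in H$ in $K$ is denoted by $\bar h$.
\end{passage}

\begin{proposition}\label{prop:isocat}
The groups $G$ and $H$ are isocategorical.
\end{proposition}

\begin{proof}
A representation $V$ of either group decomposes as $\bigoplus_{a\in A}V_a$, where $b\in A$ acts on $V_a$ by $(-1)^{\omega(b,a)}$.
For $V\in\Rep(G)$ set
\[
  F(V)\coloneqq\bigoplus_{a\in A}V_a\otimes\ell_a\subset V\otimes\End(W).
\]
Let $H$ act on $V$ through $H\to K\subset G$, and on $\End(W)$ through $\Cl(A)$.
This action preserves $F(V)$, and $F(V)_a=V_a\otimes\ell_a$.
Conversely, for $V'\in\Rep(H)$ the action of $H$ on $\bigoplus_aV'_a\otimes\ell_a^*$ factors through $K$.
Together with the grading by $A$ it defines a representation of $G$, and this gives a quasi-inverse of $F$.
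Finally, the maps
\[
  F(V)\otimes F(V'')\to F(V\otimes V''),\qquad (v\otimes x)\otimes(v''\otimes y)\mapsto(v\otimes v'')\otimes xy
\]
are natural $H$-equivariant isomorphisms.
They make $F$ monoidal, because $\End(W)$ is associative and unital.
\end{proof}

For a cocycle $c\colon K\to A$, let $c\cup c\in\Ho^2(K,\FF_2)$ be the class of $(k,k')\mapsto\omega(c(k),k\,c(k'))$.
Self cup products for alternating forms, and their relation to Heisenberg groups, are studied by Poonen and Rains in \cite{PR11}.

\begin{proposition}\label{prop:double}
In Situation~\ref{sit:symplectic} the following hold.
\begin{enumerate}
\item The inflation map $\inf\colon\Mult(K)\to\Mult(H)$ is injective.
\item For every $c\in\Hloc(K,A)$ there is a class $\beta_c\in\Bog(H)$ with $2\beta_c=\inf(\overline{c\cup c})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)
A $K$-invariant character of $A$ has the form $(-1)^{\omega(-,a)}$ with $a$ fixed by $K$.
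The action of $H$ on $\ell_a$ extends it to $H$.
So the transgression $(A^\vee)^K\to\Mult(K)$ is zero, and the claim follows from the five-term exact sequence.

(ii)
Represent $c$ by a cocycle.
Then $\alpha(h)\coloneqq c(\bar h)\cdot h$ is an automorphism of $H$.
Choose operators $U_h\in\GL(W)$ inducing the action of $H$ on $\End(W)$, and write $U_hU_{h'}=w(h,h')U_{hh'}$.
Put
\[
  \beta_c\coloneqq\alpha^*[w]-[w]\in\Mult(H).
\]
Let $B\subset H$ be bicyclic.
By assumption there is an $a\in A$ with $c(\bar h)=a+\bar ha$ for all $h\in B$.
Thus $\alpha$ agrees on $B$ with conjugation by $a$.
Inner automorphisms act trivially on $\Mult(H)$, so $\beta_c$ vanishes on $B$.
This shows that $\beta_c\in\Bog(H)$.

The operator $P_{c(\bar h)}U_h$ induces the action of $\alpha(h)$.
Multiplying two such operators, we see that $\beta_c$ is represented by the cocycle $\beta$ defined by
\[
  P_{c(\bar h)}\cdot U_hP_{c(\bar h')}U_h^{-1}=\beta(h,h')\,P_{c(\bar h\bar h')}.
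\]
Both factors on the left have square $1$, and the second lies in $\ell_{\bar h\,c(\bar h')}$.
Squaring the equation therefore gives
\[
  (-1)^{\omega(c(\bar h),\,\bar h\,c(\bar h'))}=\beta(h,h')^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume that some $c\in\Hloc(K,A)$ satisfies $\Sq(c\cup c)\neq0$.
Then
\[
  |2\Bog(H)|>|2\Bog(G)|.
\]
\end{proposition}

\begin{proof}
Since $\Ho^1(K,A^\vee)$ is killed by $2$, Proposition~\ref{prop:split} gives $2\Bog(G)\simeq2\Bog(K)$.
By Proposition~\ref{prop:double}, inflation embeds the subgroup of $\Mult(K)$ generated by $2\Bog(K)$ and $\overline{c\cup c}$ into $2\Bog(H)$.
By Lemma~\ref{lem:bockstein}, this subgroup is strictly larger than $2\Bog(K)$.
\end{proof}

\section{Finite quotients of a hyperbolic three-manifold group}\label{sec:manifold}

Here we construct the group $K$, together with the class that will become $c\cup c$.
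Cohomology of profinite groups is continuous cohomology.

\begin{passage}\label{par:inputs}
We use the following results.
\begin{enumerate}
\item The mapping torus of a pseudo-Anosov homeomorphism of a closed orientable surface is a closed hyperbolic $3$-manifold \cite{Thu86}.
Orientation-reversing homeomorphisms give non-orientable examples.
\item The fundamental group of a closed hyperbolic $3$-manifold is torsion-free and word-hyperbolic, and it is virtually special by Agol \cite{Ago13}.
\item In the profinite completion of a torsion-free, word-hyperbolic, virtually special group, every finitely generated pro-$p$ subgroup is a free pro-$p$ group \cite[Thm.~F]{WZ17}.
\item An extension $\Pi$ of $\ZZ$ by a surface group is good in the sense of Serre; in particular $\Ho^*(\widehat\Pi,\FF_2)\to\Ho^*(\Pi,\FF_2)$ is an isomorphism \cite[\S I.2.6]{Ser02}, \cite{GJZ08}.
\end{enumerate}
\end{passage}

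\begin{proposition}\label{prop:protwo}
There are a pro-$2$ group $P$, all of whose finitely generated closed subgroups are free pro-$2$, and a class $\gamma_P\in\Ho^2(P,\FF_2)$ with $\Sq\gamma_P\neq0$.
\end{proposition}

\begin{proof}
Let $M$ be a non-orientable manifold as in \ref{par:inputs}(i), and let $\Pi=\pi_1(M)$.
By Wu's formula, $\Sq\colon\Ho^2(M,\FF_2)\to\Ho^3(M,\FF_2)$ is the cup product with $w_1(M)\neq0$.
It is non-zero by Poincar\'e duality.
As $M$ is aspherical and $\Pi$ is good, $\Sq$ is non-zero on $\Ho^2(\widehat\Pi,\FF_2)$.
Let $P$ be a Sylow pro-$2$ subgroup of $\widehat\Pi$.
Restriction to $P$ is injective on cohomology with coefficients in $\FF_2$, which provides $\gamma_P$.
The claim on subgroups follows from \ref{par:inputs}(ii) and (iii).
\end{proof}

\begin{proposition}\label{prop:finite}
There are a surjection $K\to Q$ of finite $2$-groups and a central extension
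\[
  1\to\{1,z\}\to\wt Q\to Q\to1
\]
with class $\gamma\in\Ho^2(Q,\FF_2)$, such that:
\begin{enumerate}
\item $g^2\neq zh^2$ for all $g,h\in\wt Q$;
\item $hg^kh^{-1}\neq zg$ for all $g,h\in\wt Q$ and all odd integers $k$;
\item every bicyclic subgroup of $K$ has cyclic image in $Q$;
\item the inflation of $\Sq\gamma$ to $K$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\wt P$ be the central extension of $P$ by $\{1,z\}$ with class $\gamma_P$.
Given $g,h\in\wt P$, their images generate a free pro-$2$ subgroup of $P$, over which the extension splits.
So the closed subgroup generated by $g,h,z$ has a continuous homomorphism $\chi$ to $\FF_2$ with $\chi(z)=1$.
Applying $\chi$ shows that $g^2\neq zh^2$, and that $hg^kh^{-1}\neq zg$ for all $2$-adic units $k$.

For an open normal subgroup $N\subset\wt P$ with $z\notin N$, consider the set of triples $(g,h,k)\in\wt P\times\wt P\times\ZZ_2^\times$ such that
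\[
  g^2\equiv zh^2\quad\text{or}\quad hg^kh^{-1}\equiv zg\pmod N.
\]
These sets are closed, they shrink with $N$, and we have just seen that their intersection is empty.
By compactness one of them is empty.
For this $N$ put $\wt Q\coloneqq\wt P/N$ and $Q\coloneqq\wt Q/\{1,z\}$.
Then (i) and (ii) hold, $Q$ is a quotient of $P$, and $\gamma$ inflates to $\gamma_P$.

Next, for an open normal subgroup $N'\subset P$ contained in the kernel of $P\to Q$, consider the closed set of pairs $(g,h)\in P\times P$ which commute modulo $N'$ and generate a non-cyclic subgroup of $Q$.
A pair lying in all these sets would generate an abelian free pro-$2$ group which is not procyclic.
There is no such group, so again one of the sets is empty.
For this $N'$ the group $K\coloneqq P/N'$ satisfies (iii).
It satisfies (iv) because $\Sq\gamma$ remains non-zero on $P$.
\end{proof}

\section{Self cup products via two-graphs}\label{sec:twograph}

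We keep the groups of Proposition~\ref{prop:finite}, and write $\gamma$ as the self cup product of a class which vanishes on the cyclic subgroups of $Q$.
The tool is an invariant two-graph, that is, a graph given up to switching.
The cohomology classes in degrees one and two attached to a group acting on a two-graph go back to Cameron \cite{Cam77}.

\begin{lemma}\label{lem:epsilon}
There is a class function $\varepsilon\colon\wt Q\to\FF_2$ such that $\varepsilon(zg)=\varepsilon(g)+1$ and $\varepsilon(g^k)=k\,\varepsilon(g)$ for all $g\in\wt Q$ and $k\in\ZZ$.
\end{lemma}

\begin{proof}
Declare $g$ equivalent to $hg^kh^{-1}$ for $h\in\wt Q$ and $k$ odd.
This is an equivalence relation, as $\wt Q$ is a finite $2$-group.
Multiplication by $z$ induces an involution on the set of equivalence classes, which has no fixed points by Proposition~\ref{prop:finite}(ii).
The squares form a union of classes.
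By Proposition~\ref{prop:finite}(i), each orbit of the involution contains at most one class of squares.
In each orbit give one class the value $0$ and the other the value $1$, in such a way that squares get the value $0$.
\end{proof}

\begin{passage}[A double cover]
Let $C\subset Q$ be cyclic, and let $g\in\wt Q$ be the lift of a generator with $\varepsilon(g)=0$.
Then $\varepsilon$ vanishes on $\langle g\rangle$, while $\varepsilon(z)=1$.
Hence the preimage of $C$ is $\langle g\rangle\times\{1,z\}$, and $C^+\coloneqq\langle g\rangle$ is the set of its elements with $\varepsilon=0$.
Letting $C$ run through all cyclic subgroups of $Q$, define
\[
  X\coloneqq\coprod_CQ/C\qquad\text{and}\qquad\wt X\coloneqq\coprod_C\wt Q/C^+.
\]
The projection $\wt X\to X$ has fibers with two elements, which are exchanged by $z$.
Since $\varepsilon$ is a class function, we have
\begin{equation}\label{eq:fiber}
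  g\xi=z^{\varepsilon(g)}\xi\qquad\text{whenever $g\in\wt Q$ fixes the image of $\xi\in\wt X$ in $X$.}
\end{equation}
\end{passage}

\begin{lemma}\label{lem:sign}
There is a symmetric $\wt Q$-invariant function $s\colon\wt X\times\wt X\to\FF_2$ with $s(\xi,\xi)=0$ and $s(z\xi,\eta)=s(\xi,\eta)+1$ for all $\xi,\eta$.
\end{lemma}

\begin{proof}
On pairs lying in one fiber, the two conditions determine a symmetric invariant function.
Now let $x\neq y$ be points of $X$.
On the pairs lying over $(x,y)$ or $(y,x)$ there are exactly two symmetric functions $s$ with $s(z\xi,\eta)=s(\xi,\eta)+1$, and each is determined by any one of its values.
We claim that an element $g$ stabilizing $\{x,y\}$ preserves both functions.

If $g$ fixes $x$ and $y$, then by \eqref{eq:fiber} it acts on both fibers as $z^{\varepsilon(g)}$, and so it preserves $s$.
If $g$ exchanges $x$ and $y$, choose $\xi$ over $x$.
We have $g^2\xi=\xi$ by \eqref{eq:fiber}, because $\varepsilon(g^2)=0$.
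So $s(g\xi,g^2\xi)=s(g\xi,\xi)=s(\xi,g\xi)$, which proves the claim.
We can now choose $s$ over one unordered pair in each orbit and extend it by invariance.
\end{proof}

\begin{proposition}\label{prop:selfcup}
There are a finite symplectic $\FF_2$-vector space $(A,\omega)$ with an action of $Q$ and a class $c\in\Ho^1(Q,A)$, vanishing on all cyclic subgroups, such that $c\cup c=\gamma$.
\end{proposition}

\begin{proof}
Choose a lift $\tilde x\in\wt X$ of every $x\in X$.
The formula $\omega_0(x,y)\coloneqq s(\tilde x,\tilde y)$ defines an alternating form on the permutation module $\FF_2[X]$.
For $g\in\wt Q$ write $g\tilde x=z^{n_g(x)}\,\wt{gx}$.
Then
\[
  \omega_0(gx,gy)=\omega_0(x,y)+n_g(x)+n_g(y).
\]
Let $L\subset\FF_2[X]$ be the submodule of vectors with coordinate sum zero.
The last two terms contribute nothing on $L\times L$, so the restriction of $\omega_0$ to $L$ is $Q$-invariant.
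It extends to the invariant non-degenerate alternating form
\[
  \omega\bigl((u,\varphi),(u',\varphi')\bigr)\coloneqq\omega_0(u,u')+\varphi(u')+\varphi'(u)
\]
on $A\coloneqq L\oplus L^*$.

Fix $x_0\in X$ and consider the cocycle $c(g)\coloneqq gx_0+x_0$ with values in $L\subset A$.
A cyclic subgroup $C\subset Q$ fixes some $x\in X$, and on $C$ the cocycle is the coboundary of $x_0+x\in L$.

It remains to compute $c\cup c$.
For $g,h\in Q$ we have
\[
  \omega(c(g),g\,c(h))=\omega_0(x_0,gx_0)+\omega_0(gx_0,ghx_0)+\omega_0(x_0,ghx_0).
\]
The right side equals $s(\xi_0,\xi_1)+s(\xi_1,\xi_2)+s(\xi_0,\xi_2)$ for \emph{any} lifts $\xi_0,\xi_1,\xi_2$ of $x_0,gx_0,ghx_0$, because changing one lift changes two of the terms.
For $u\in\wt Q$ put $f(u)\coloneqq s(\tilde x_0,u\tilde x_0)$, so that $f(zu)=f(u)+1$.
Let $\sigma\colon Q\to\wt Q$ be the set-theoretic section with $f\circ\sigma=0$.
Using the lifts $\tilde x_0$, $\sigma(g)\tilde x_0$ and $\sigma(g)\sigma(h)\tilde x_0$, we obtain
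\[
  \omega(c(g),g\,c(h))=f(\sigma(g))+f(\sigma(h))+f(\sigma(g)\sigma(h))=f(\sigma(g)\sigma(h)).
\]
This is the exponent $e$ in $\sigma(g)\sigma(h)=z^e\sigma(gh)$.
So $c\cup c$ is the class of the extension $\wt Q$.
\end{proof}

\begin{theorem}[Main Theorem~\ref{main:one}]\label{thm:final}
For every $n\geq1$ there are pairwise isocategorical finite $2$-groups $G_0,\dots,G_n$ such that the groups $\Bog(G_i)$ are pairwise non-isomorphic.
No two of the fields $\CC(G_i)$ are stably isomorphic.
\end{theorem}

\begin{proof}
Let $K$ act through $Q$ on the space $A$ of Proposition~\ref{prop:selfcup}, and inflate $c$ to $K$.
By Proposition~\ref{prop:finite}(iii) we have $c\in\Hloc(K,A)$, and by Proposition~\ref{prop:finite}(iv) we have $\Sq(c\cup c)\neq0$.
The $2$-groups $G$ and $H$ of \eqref{eq:pair} are isocategorical by Proposition~\ref{prop:isocat}.
Hence so are the groups $G_i\coloneqq H^i\times G^{n-i}$, since the representation category of a product is the Deligne product of those of the factors.
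By \eqref{eq:product},
\[
  |2\Bog(G_i)|=|2\Bog(H)|^i\cdot|2\Bog(G)|^{n-i},
\]
and this is strictly increasing in $i$ by Proposition~\ref{prop:criterion}.
The last claim follows because $\Bog(G_i)$ is the unramified Brauer group of $\CC(G_i)$.
\end{proof}

\section{Groups with equivalent Drinfeld centers}\label{sec:center}

We close with the example for Theorem~\ref{main:three}, which uses only \S\ref{sec:split} and the following fact.

\begin{passage}\label{par:morita}
For a finite module $I$ over a finite group $K$, the fusion categories of vector spaces graded by $I\rtimes K$ and by $I^\vee\rtimes K$ are Morita equivalent \cite{Nai07}.
Morita equivalent fusion categories have braided equivalent centers, and $\Rep(G)$ is Morita equivalent to the category of $G$-graded vector spaces \cite{EGNO15}.
Hence $\Zca(\Rep(I\rtimes K))\simeq\Zca(\Rep(I^\vee\rtimes K))$ as braided categories.
\end{passage}

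\begin{situation}
Let $K_0=(\ZZ/2\ZZ)^3$, and let $X_0$ be the disjoint union of the sets $K_0/B$ for the seven subgroups $B$ of order $4$.
Let $K_1=\ZZ/2\ZZ$ act non-trivially on a set $X_1$ with two elements.
Then $K\coloneqq K_0\times K_1$ acts faithfully on the $16$-element set $X\coloneqq X_0\sqcup X_1$.
Let $I\subset\FF_2[X]$ be the submodule of vectors with coordinate sum zero.
\end{situation}

\begin{theorem}[Main Theorem~\ref{main:three}]\label{thm:center}
The groups $G\coloneqq I\rtimes K$ and $H\coloneqq I^\vee\rtimes K$ have order $2^{19}$ and braided equivalent Drinfeld centers.
The field $\CC(G)$ is rational, and $\Bog(H)\neq0$.
\end{theorem}

\begin{proof}
The claim on centers is \ref{par:morita}.
The vectors of $\FF_2[X]$ with coordinate sum one form a $K$-equivariant $I$-torsor, with class $c\in\Ho^1(K,I)$.
All orbits of $K$ on $X$ have two elements, so the torsor has no fixed point and $c\neq0$.
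The image in $K_0$ of a bicyclic subgroup of $K$ has order at most $4$, so it fixes a point of $X_0$.
Hence $c\in\Hloc(K,I)$, and $\Bog(H)\neq0$ by Proposition~\ref{prop:split}.

Let $G$ act on the span $V$ of variables $(t_x)_{x\in X}$, with $I$ changing signs and $K$ permuting the variables.
This representation is faithful.
The group $I$ acts on the variables by distinct characters, so $V$ is multiplicity-free and embeds into the regular representation.
By the no-name lemma, it suffices to show that $\CC(t_x\mid x\in X)^G$ is rational.

The invariants of $I$ are generated by the $y_x\coloneqq t_x^2$ and the $K$-invariant element $t\coloneqq\prod_xt_x$.
The field $F\coloneqq\CC(y_x\mid x\in X_0)^{K_0}$ is rational by Fischer's theorem, since $K_0$ is abelian and acts linearly.
Let $e_1$ and $e_2$ be the sum and the product of the two variables $y_x$ with $x\in X_1$.
Then the field of $G$-invariants is $F(e_1,e_2)(t)$, where $t^2=e_2\prod_{x\in X_0}y_x$.
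The last product lies in $F^\times$, so we can eliminate $e_2$.
We are left with the rational field $F(e_1,t)$.
\end{proof}

\end{document}
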